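\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\SX}{\mathcal{S}_\X}
\newcommand{\OX}{\mathcal{O}_\X}
\newcommand{\DX}{\widetilde{\mathcal{D}}_\X}
\newcommand{\Ct}{C^*_{\mathrm{tight}}}
\newcommand{\fs}{\subset_{\mathrm{fin}}}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}

\title{Subshift algebras as tight C*-algebras:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starling proved that if a one-sided subshift $\X$ satisfies Matsumoto's condition (I), then its Carlsen--Matsumoto algebra $\OX$ is the tight C*-algebra of an inverse semigroup $\SX$ of partial bijections of $\X$. We give a short proof from the definitions, which uses no filters, spectra, groupoids or uniqueness theorems. The proof works under a hypothesis weaker than (I), and that hypothesis is also necessary for the canonical isomorphism to exist.
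\end{abstract}

\section{Introduction}

A bijection between two subsets of a set $X$ can be regarded as a partial isometry on $\ell^2(X)$. An inverse semigroup of partial bijections therefore carries more information than its multiplication: its idempotents are projections, and they satisfy linear relations. Exel's \emph{tight} representations \cite{Ex08} are designed to recover relations of this kind from the multiplication alone. They have a universal C*-algebra $\Ct(S)$, and one may ask whether a given C*-algebra generated by partial isometries is of this form.

For a one-sided subshift $\X$, the algebra in question is the Carlsen--Matsumoto algebra $\OX$, developed in \cite{Ma97,CM04,Ca08}. Starling introduced the inverse semigroup $\SX$ generated by the maps which attach a letter to the front of a sequence, and his main theorem \cite[Theorem 4.8]{St16} is that
\[
\Ct(\SX)\cong\OX .
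\]
This fails for some subshifts. The correction appended to the arXiv version of \cite{St16} establishes it under Matsumoto's condition (I), following a suggestion of Carlsen.

The proof in \cite{St16} works out the multiplication table of $\SX$, finds its ultrafilters, and constructs a homeomorphism between its tight spectrum and an inverse limit of finite quotients of $\X$. Results of Exel and of Carlsen identify these two spaces with the spectra of commutative subalgebras of $\Ct(\SX)$ and $\OX$, and the correction adds a uniqueness statement for standard forms in $\SX$. A second route is provided by \cite{St22}, where a uniqueness theorem for groupoid C*-algebras is used to identify $\Ct(\SX)$ with the C*-algebra generated by $\SX$ on $\ell^2(\X)$. One then needs a further uniqueness theorem to see that $\OX$ acts faithfully on $\ell^2(\X)$. Related models of $\OX$, by a partial action and by a different inverse semigroup, are given in \cite{DE17} and \cite{ES19}.

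Our proof consists of two observations about operators on $\ell^2(\X)$. First, the domains of elements of $\SX$ are closed and include the cylinder sets. It follows that a unital representation of $\SX$ is tight exactly when it preserves the linear relations between idempotents, and this replaces the whole comparison of spectra. Second, we do not need to know that $\OX$ acts faithfully on $\ell^2(\X)$, only that distinct \emph{monomials} act differently. The C*-identity reduces this to the case of a monomial which acts as an idempotent, so no multiplication table or uniqueness of standard forms is required. The two universal properties then give mutually inverse maps. Nothing is taken from the literature except the definitions of the two algebras and elementary C*-algebra theory.

The hypothesis we use, called (L) below, is weaker than (I). It is the criterion for topological freeness found by Dokuchaev and Exel \cite[Section 12]{DE17}, so the isomorphism under (L) is to be expected from \cite{DE17} and \cite{St22}. Our contribution is the proof. Several of its individual steps are familiar, and we give their sources as they occur.

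Section 2 fixes notation. Section 3 describes the tight representations of $\SX$. Section 4 treats monomials in $\OX$, proves the isomorphism (Theorem \ref{main}), and ends by showing that (L) is necessary.

\section{Preliminaries and notation}

The notation $F\fs Y$ means that $F$ is a finite, possibly empty, subset of $Y$, and $1_U$ is the characteristic function of $U$. Empty products equal $1$. The join of finitely many commuting projections is $\bigvee_i p_i=1-\prod_i(1-p_i)$, so an empty join equals $0$.

\subsection{Inverse semigroups}

Let $S$ be an inverse semigroup with $0$ and $1$, and let $E$ be its commutative subsemigroup of idempotents; see \cite{La98} for background. A \emph{representation} of $S$ in a unital C*-algebra $A$ is a map $\pi:S\to A$ preserving products, the involution and $0$. For $K,L\fs E$ put
\[
E^{K,L}=\{e\in E\mid ek=e\text{ for all }k\in K,\ \ el=0\text{ for all }l\in L\}.
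\]
A set $Z\fs E^{K,L}$ \emph{covers} $E^{K,L}$ if each nonzero $e\in E^{K,L}$ satisfies $ez\neq0$ for some $z\in Z$. Following \cite{Ex08}, we call $\pi$ \emph{tight} if
\begin{equation}\label{tight}
\bigvee_{z\in Z}\pi(z)=\prod_{k\in K}\pi(k)\prod_{l\in L}(1-\pi(l))
\end{equation}
whenever $Z$ covers $E^{K,L}$. The \emph{tight C*-algebra} $\Ct(S)$ is generated by a tight representation $\pi_t$ which is universal: every tight representation equals $\tau\circ\pi_t$ for some $*$-homomorphism $\tau$.

The bijections between subsets of a set $X$ form an inverse semigroup $\I(X)$. \emph{Throughout, we identify $s\in\I(X)$ with the operator on $\ell^2(X)$ which sends $\delta_x$ to $\delta_{s(x)}$ if $s(x)$ is defined, and to $0$ otherwise.} Composition becomes the operator product, the inverse becomes the adjoint, and the empty map becomes $0$. The idempotents of $\I(X)$ are the identity maps of subsets $U\subset X$, and these become the projections $1_U\in\ell^\infty(X)\subset\B(\ell^2(X))$.

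\subsection{Subshifts}

Fix a finite alphabet $\A$ and a \emph{one-sided subshift} $\X$, that is, a nonempty closed subset of $\A^\NN$ which is stable under deletion of the first letter. Write $\A^*$ for the set of finite words, including the empty word $\epsilon$. For $\mu,\nu\in\A^*$ and $F\fs\A^*$ put
\[
C(\mu,\nu)=\{\nu x\in\X\mid \mu x\in\X\},\qquad
\X_F=\{x\in\X\mid \mu x\in\X\text{ for all }\mu\in F\},
\]
and $F\nu=\{\mu\nu\mid\mu\in F\}$. The \emph{cylinder sets} $C(\epsilon,\nu)$ form a base for the topology of $\X$. A point is \emph{periodic} if it equals $\gamma^\infty=\gamma\gamma\gamma\cdots$ for some word $\gamma\neq\epsilon$.

Write $x\sim_n y$ if $\mu x\in\X\Leftrightarrow\mu y\in\X$ for all words $\mu$ of length at most $n$. Matsumoto's condition \cite{Ma99} reads
\begin{equation}\tag{I}\label{I}
\text{for each $x\in\X$ and $n\in\NN$, some $y\in\X\setminus\{x\}$ has $y\sim_n x$.}
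\end{equation}
Each $\X_F$ is a union of $\sim_n$-classes when $n$ is large, so under \eqref{I} it is never a singleton. In particular, \eqref{I} implies
\begin{equation}\tag{L}\label{L}
\text{no set $\X_F$, with $F\fs\A^*$, consists of a single periodic point.}
\end{equation}

\section{The inverse semigroup of a subshift}

\subsection{Construction of $\SX$}

For $\mu\in\A^*$, let $s_\mu:C(\mu,\epsilon)\to C(\epsilon,\mu)$ be the bijection $x\mapsto\mu x$. Then $s_\epsilon=1$, and
\begin{equation}\label{srel}
s_\mu s_\nu=s_{\mu\nu},\qquad s_\nu s_\mu^*s_\mu s_\nu^*=1_{C(\mu,\nu)}.
\end{equation}

\begin{defn}[\cite{St16}]
$\SX$ is the inverse subsemigroup of $\I(\X)$ generated by $0$ and the maps $s_\mu$, $\mu\in\A^*$.
\end{defn}

From now on $E$ is the set of idempotents of $\SX$. Its closed linear span $C^*(E)$ is a unital C*-subalgebra of $\ell^\infty(\X)$.

Each $s_\mu$ is a homeomorphism between closed subsets of $\X$, and this property passes to products and inverses. Hence \emph{every element of $\SX$ has closed domain}.

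\subsection{Tight representations of $\SX$}

The next proposition is the first of our two observations. Its proof opens with the cylinder argument which Starling uses to find ultrafilters \cite[Lemma 4.4]{St16}. Applied to covers instead, that argument shows that $E$ is a tight sub-semilattice in the sense of \cite[Section 2]{ES19}. The second half is the usual decomposition of commuting projections into orthogonal ones.

\begin{prop}\label{tightprop}
A representation $\pi:\SX\to A$ is tight if and only if $\pi|_E$ extends to a unital $*$-homomorphism $C^*(E)\to A$.
\end{prop}

\begin{proof}
Suppose that the extension exists, and let $Z$ cover $E^{K,L}$. It is enough to show that
\begin{equation}\label{union}
\bigvee_{z\in Z}z=\prod_{k\in K}k\prod_{l\in L}(1-l)
\end{equation}
in $\ell^\infty(\X)$, because applying the extension then gives \eqref{tight}. The inequality $\leq$ holds since $Z\subset E^{K,L}$. If equality fails, some $x\in\X$ lies in the domain of every member of $K$ and of no member of $L\cup Z$. The latter domains are closed and finite in number, so some cylinder set $C(\epsilon,\nu)$ contains $x$ and misses all of them. The idempotent $e=s_\nu s_\nu^*\prod_{k\in K}k$ is then nonzero, belongs to $E^{K,L}$, and has $ez=0$ for all $z\in Z$. This is impossible, as $Z$ is a cover.

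Conversely, suppose that $\pi$ is tight. Fix $M\fs E$, and for $K\subset M$ put
\[
p_K=\prod_{k\in K}k\prod_{l\in M\setminus K}(1-l),\qquad
q_K=\prod_{k\in K}\pi(k)\prod_{l\in M\setminus K}(1-\pi(l)).
\]
Each of these two families consists of pairwise orthogonal projections, and for $e\in M$ we have $e=\sum_{K\ni e}p_K$ and $\pi(e)=\sum_{K\ni e}q_K$. Every element of $E^{K,M\setminus K}$ lies below $p_K$. So if $p_K=0$, then the empty set covers $E^{K,M\setminus K}$, and $q_K=0$ by \eqref{tight}. Therefore, for any scalars $c_e$,
\[
\Big\|\sum_{e\in M}c_e\pi(e)\Big\|
=\max_{q_K\neq0}\Big|\sum_{e\in K}c_e\Big|
\leq\max_{p_K\neq0}\Big|\sum_{e\in K}c_e\Big|
=\Big\|\sum_{e\in M}c_e e\Big\|.
\]
Thus $\pi|_E$ extends to a linear contraction on $C^*(E)$. The extension preserves products and adjoints because $\pi$ does. It is unital by \eqref{tight} with $K=L=\emptyset$ and $Z=\{1\}$.
\end{proof}

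\section{C*-algebras}

We now recall $\OX$, find a copy of $\SX$ inside it, and compare the two universal properties.

\subsection{The Carlsen--Matsumoto algebra $\OX$}

Let $\DX\subset\ell^\infty(\X)$ be the C*-algebra generated by the functions $1_{C(\mu,\nu)}$. We use the same definition of $\OX$ as \cite[Definition 4.1]{St16}; it comes from \cite[Remark 7.3]{Ca08} and \cite[Theorem 10]{CS07}.

\begin{defn}\label{OXdef}
$\OX$ is the universal C*-algebra generated by partial isometries $S_\mu$, $\mu\in\A^*$, such that $S_\mu S_\nu=S_{\mu\nu}$ and such that there is a $*$-homomorphism $\rho:\DX\to\OX$ with
\[
\rho(1_{C(\mu,\nu)})=S_\nu S_\mu^*S_\mu S_\nu^*\qquad(\mu,\nu\in\A^*).
\]
\end{defn}

The idempotent partial isometry $S_\epsilon$ is a projection, so it is the unit of $\OX$ and $\rho$ is unital. By \eqref{srel}, there is a $*$-homomorphism $\lambda:\OX\to\B(\ell^2(\X))$ with
\begin{equation}\label{lambda}
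\lambda(S_\mu)=s_\mu\quad(\mu\in\A^*),\qquad \lambda(\rho(f))=f\quad(f\in\DX).
\end{equation}
Let $\Sigma\subset\OX$ be the set of \emph{monomials}, meaning $0$ and all finite products of the $S_\mu$ and their adjoints. Then $\lambda(\Sigma)=\SX$.

For $\mu\in\A^*$ and $F\fs\A^*$, write
\[
Q_\mu=S_\mu^*S_\mu=\rho(1_{C(\mu,\epsilon)}),\qquad Q_F=\prod_{\mu\in F}Q_\mu=\rho(1_{\X_F}).
\]
The following computation is standard for these algebras \cite{Ma97,Ca08}; compare also \cite[Proposition 3.3]{St16}. We need only the existence of the stated form.

\begin{lem}\label{form}
Every nonzero $T\in\Sigma$ can be written as $S_\alpha Q_FS_\beta^*$ with $\alpha,\beta\in F\fs\A^*$.
\end{lem}

\begin{proof}
The projection $S_\nu S_\nu^*=\rho(1_{C(\epsilon,\nu)})$ commutes with $Q_\mu$, so
\[
Q_\mu S_\nu=S_\nu S_\nu^*Q_\mu S_\nu=S_\nu Q_{\mu\nu}.
\]
Distinct letters $a,b$ have disjoint cylinder sets, so $S_a^*S_b=0$. Multiplying $S_\alpha Q_FS_\beta^*$ on the left by $S_a$ gives $S_{a\alpha}Q_FS_\beta^*$, while
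\[
S_a^*\,S_\alpha Q_FS_\beta^*=
\begin{cases}
Q_{Fa}S_{\beta a}^* & \text{if }\alpha=\epsilon,\\
S_{\alpha'}Q_{F\cup\{\alpha\}}S_\beta^* & \text{if }\alpha=a\alpha',\\
0&\text{otherwise.}
\end{cases}
\]
By induction, starting from $1=S_\epsilon Q_\emptyset S_\epsilon^*$, every nonzero monomial has the form $S_\alpha Q_FS_\beta^*$. We may add $\alpha$ and $\beta$ to $F$, because $S_\alpha Q_\alpha=S_\alpha$ and $Q_\beta S_\beta^*=S_\beta^*$.
\end{proof}

\subsection{$\OX$ as the tight C*-algebra of $\SX$}

Here is the second observation, and the only step which uses \eqref{L}. Its first part rests on the fact that a nontrivial change of prefix fixes at most one sequence, which is also used in \cite{EL99} and in the correction to \cite{St16}. Its second part is a C*-algebraic form of the principle that an idempotent-pure, idempotent-separating homomorphism of inverse semigroups is injective (see \cite{La98}).

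\begin{prop}\label{copy}
Suppose that $\X$ satisfies \eqref{L}.
\begin{enumerate}
\item If $T\in\Sigma$ and $\lambda(T)\in E$, then $\lambda(T)\in\DX$ and $T=\rho(\lambda(T))$.
\item The map $\lambda|_\Sigma:\Sigma\to\SX$ is a bijection.
\end{enumerate}
\end{prop}

\begin{proof}
1. By \eqref{lambda} it suffices to show that $T\in\rho(\DX)$. We may assume that $T\neq0$, and write $T=S_\alpha Q_FS_\beta^*$ as in Lemma \ref{form}. Since $Q_F\neq0$, the set $\X_F$ is nonempty. The partial bijection $\lambda(T)$ is
\[
\beta x\mapsto\alpha x\qquad(x\in\X_F).
\]
It is idempotent, so $\alpha x=\beta x$ for all $x\in\X_F$. If $\alpha\neq\beta$, then one of these words is the other followed by a word $\gamma\neq\epsilon$. Every $x\in\X_F$ then satisfies $x=\gamma x$, so $\X_F=\{\gamma^\infty\}$, contrary to \eqref{L}. Hence $\alpha=\beta$. As $S_\alpha^*S_\alpha$ commutes with each $Q_\mu$,
\[
T=S_\alpha Q_FS_\alpha^*=\prod_{\mu\in F}S_\alpha Q_\mu S_\alpha^*=\prod_{\mu\in F}\rho(1_{C(\mu,\alpha)})\in\rho(\DX).
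\]

2. We already know that the map is onto. Let $T,U\in\Sigma$ have the same image $s$. The monomials $T^*T$, $T^*U$, $U^*T$ and $U^*U$ all have image $s^*s\in E$, so by part 1 they all equal $\rho(s^*s)$. Thus $(T-U)^*(T-U)=0$, and $T=U$.
\end{proof}

\begin{theo}\label{main}
Let $\X$ be a one-sided subshift which satisfies \eqref{I}, or more generally \eqref{L}. Then there is a $*$-isomorphism $\Ct(\SX)\to\OX$ sending $\pi_t(s_\mu)$ to $S_\mu$ for every $\mu\in\A^*$.
\end{theo}

\begin{proof}
By Proposition \ref{copy} we have $E\subset\DX$, and $\pi=(\lambda|_\Sigma)^{-1}$ is a representation of $\SX$ in $\OX$ which agrees with $\rho$ on $E$. The generators of $\DX$ lie in $E$ by \eqref{srel}, so $C^*(E)=\DX$. Proposition \ref{tightprop} now shows that $\pi$ is tight. This gives a $*$-homomorphism $\tau:\Ct(\SX)\to\OX$ with $\tau(\pi_t(s_\mu))=S_\mu$.

By Proposition \ref{tightprop} again, $\pi_t|_E$ extends to a $*$-homomorphism on $\DX$. In view of \eqref{srel}, the partial isometries $\pi_t(s_\mu)$ therefore satisfy the relations of Definition \ref{OXdef}. This gives a $*$-homomorphism $\kappa:\OX\to\Ct(\SX)$ with $\kappa(S_\mu)=\pi_t(s_\mu)$. Both $\kappa\tau$ and $\tau\kappa$ fix a generating set, so $\tau$ is an isomorphism.
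\end{proof}

\subsection{Necessity of condition (L)}

The proof of the theorem is complete. We finish by using the usual gauge symmetry of the relations to show that its hypothesis cannot be weakened.

\begin{prop}
If some $*$-homomorphism $\Ct(\SX)\to\OX$ sends $\pi_t(s_\mu)$ to $S_\mu$ for every $\mu\in\A^*$, then $\X$ satisfies \eqref{L}.
\end{prop}

\begin{proof}
Suppose that $\X_F=\{\gamma^\infty\}$, and let $e=1_{\X_F}=\prod_{\mu\in F}s_\mu^*s_\mu$. Then $s_\gamma e=e$ in $\SX$, and so $S_\gamma Q_F=Q_F$. Writing $|\mu|$ for the length of $\mu$, choose $\omega\in\TT$ with $\omega^{|\gamma|}=-1$. The operators $\omega^{|\mu|}s_\mu$ also satisfy \eqref{srel}, so they define a representation of $\OX$. This representation turns $S_\gamma Q_F=Q_F$ into $-e=e$, although $e\neq0$.
\end{proof}

\begin{rmk}
If $\X$ is a single point, then \eqref{L} fails, and $\Ct(\SX)\cong\CC$ while $\OX\cong C(\TT)$. On the other hand, \eqref{L} is strictly weaker than \eqref{I}. A Sturmian subshift has no periodic points, so it satisfies \eqref{L}. Exactly one of its points can be preceded by both letters, and that point is alone in its $\sim_1$-class, so \eqref{I} fails.
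\end{rmk}

\begin{thebibliography}{CM04}

\bibitem[Ca08]{Ca08}
T.~M. Carlsen, Cuntz--Pimsner C*-algebras associated with subshifts, \emph{Internat. J. Math.} 19 (2008), 47--70. arXiv:math/0505503.

\bibitem[CM04]{CM04}
T.~M. Carlsen and K.~Matsumoto, Some remarks on the C*-algebras associated with subshifts, \emph{Math. Scand.} 95 (2004), 145--160.

\bibitem[CS07]{CS07}
T.~M. Carlsen and S.~Silvestrov, C*-crossed products and shift spaces, \emph{Expo. Math.} 25 (2007), 275--307.

\bibitem[DE17]{DE17}
M.~Dokuchaev and R.~Exel, Partial actions and subshifts, \emph{J. Funct. Anal.} 272 (2017), 5038--5106. arXiv:1511.00939.

\bibitem[Ex08]{Ex08}
R.~Exel, Inverse semigroups and combinatorial C*-algebras, \emph{Bull. Braz. Math. Soc. (N.S.)} 39 (2008), 191--313.

\bibitem[EL99]{EL99}
R.~Exel and M.~Laca, Cuntz--Krieger algebras for infinite matrices, \emph{J. Reine Angew. Math.} 512 (1999), 119--172.

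\bibitem[ES19]{ES19}
R.~Exel and B.~Steinberg, Subshift semigroups, arXiv:1908.08315 (2019).

\bibitem[La98]{La98}
M.~V. Lawson, \emph{Inverse Semigroups: The Theory of Partial Symmetries}, World Scientific, 1998.

\bibitem[Ma97]{Ma97}
K.~Matsumoto, On C*-algebras associated with subshifts, \emph{Internat. J. Math.} 8 (1997), 357--374.

\bibitem[Ma99]{Ma99}
K.~Matsumoto, Dimension groups for subshifts and simplicity of the associated C*-algebras, \emph{J. Math. Soc. Japan} 51 (1999), 679--698.

\bibitem[St16]{St16}
C.~Starling, Inverse semigroups associated to subshifts, \emph{J. Algebra} 463 (2016), 211--233. Version with appended correction: arXiv:1505.01766.

\bibitem[St22]{St22}
C.~Starling, A new uniqueness theorem for the tight C*-algebra of an inverse semigroup, arXiv:2208.04904 (2022).

\end{thebibliography}

\end{document}
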